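# Homological filling functions over arbitrary normed rings: invariance, finiteness and weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bader–Kropholler–Vankov conjecture in full: over any normed ring $R$, the $n$-th homological filling function is a quasi-isometry invariant of groups of type $FP_n(R)$. Weis proved this for discrete norms and for the integers. Our result also covers weighted filling functions and quasi-retracts, and the unweighted inequality extends to coarse embeddings in the top dimension. We determine the norms for which filling functions are always finite. Finally, we answer a question of Weis by showing that neither of the weighted and unweighted integral filling functions determines the other.

## 1. Introduction

Let $R$ be a ring with $1\neq0$, not necessarily commutative. A *norm* is a function $|\cdot|\colon R\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $|r+s|\le|r|+|s|$ and $|rs|\le|r||s|$. It is *separated* if $\inf_{r\ne0}|r|>0$. The *discrete norm* has $|r|=1$ for all $r\neq0$.

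Let $n\ge2$ and let $G$ be of type $FP_n(R)$, with word length $|g|$. Choose a free $RG$-resolution $L_*\to R$ with finite bases $B_i$ for $i\le n$. We call $ge$, for $g\in G$ and $e\in B_i$, a *cell* with *position* $g$. The positions of a chain are those of the cells in its support. For $x=\sum x_{ge}\,ge$ put
$$\|x\|=\sum|x_{ge}|,\qquad \|x\|_w=\sum|x_{ge}|(1+|g|).$$
A *filling* of a cycle $\zeta\in L_{n-1}$ is a chain $\xi\in L_n$ with $\partial\xi=\zeta$. The filling function is
$$FV^n_{R,G}(l)=\sup_{\partial\zeta=0,\ \|\zeta\|\le l}\ \ \inf_{\partial\xi=\zeta}\|\xi\|\ \in[0,\infty].$$
The weighted function $wFV^n_{R,G}$ is defined by using $\|\cdot\|_w$ in both places.

Write $f\preccurlyeq g$ if $f(l)\le Cg(Cl+C)+Cl+C$ for some $C$, and $f\approx g$ if also $g\preccurlyeq f$. Up to $\approx$, both functions are independent of the choices [BKV, W].

### Previous results

Fletcher [F] and Young [Y1] proved that $FV^n_{\mathbb Z,G}$ is a quasi-isometry invariant of groups of type $F_n$. Bader, Kropholler and Vankov [BKV] proved invariance over a normed ring for groups of type $FH_n(R)$, provided the filling functions in degrees $2,\dots,n$ take only finite values. They conjectured invariance for all normed rings and all groups of type $FP_n(R)$.

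The best result I know of is due to Weis [W]. He replaced $FH_n(R)$ by $FP_n(R)$ but kept the finiteness hypothesis. He verified that hypothesis for discrete norms and for norms with finite balls. He also proved weighted invariance for separated norms under the same hypothesis.

### New results

A group $H$ is a *quasi-retract* of $G$ if there are Lipschitz maps $\varphi\colon H\to G$ and $\psi\colon G\to H$ with $\psi\varphi$ at bounded distance from the identity. Quasi-isometric groups are quasi-retracts of each other.

**Theorem A.** *Let $R$ be any normed ring, and let $G,H$ be of type $FP_n(R)$, $n\ge 2$. If $H$ is a quasi-retract of $G$, there is $C$ such that, for all $l\geq 0$,*
$$FV^n_{R,H}(l)\le C\,FV^n_{R,G}(Cl)+Cl,\qquad wFV^n_{R,H}(l)\le C\,wFV^n_{R,G}(Cl)+Cl.$$
*In particular, both functions are quasi-isometry invariants, and the Bader–Kropholler–Vankov conjecture holds.*

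A *coarse embedding* is a Lipschitz map $\varphi$ such that a bound on $d(\varphi h,\varphi h')$ implies a bound on $d(h,h')$.

**Theorem B.** *Let $R$ be any normed ring, and let $G,H$ be of type $FP_n(R)$, $n\ge2$, with $\operatorname{cd}_RG\le n$. If $H$ coarsely embeds in $G$, then $FV^n_{R,H}\preccurlyeq FV^n_{R,G}$.*

This was known for subgroups [BKV]. For coarse embeddings it was known over $\mathbb Z$, under topological finiteness and dimension hypotheses [KP].

The next theorem answers [BKV, Question 2.10], which asks for which norms filling functions are finite.

**Theorem C.** *Let $R$ be a normed ring and $n\ge2$.*

1. *If the norm is separated, then $FV^n_{R,G}$ and $wFV^n_{R,G}$ are finite for every $G$ of type $FP_n(R)$.*
2. *If the norm is not separated and $l>0$, then $FV^n_{R,\mathbb Z^n}(l)=\infty$. Moreover, $FV^2_{R,G}(l)=\infty$ for every non-hyperbolic $G$ of type $FP_2(R)$.*
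3. *If $G$ is hyperbolic, then $FV^n_{R,G}(l)\le Cl$ for some $C$, whatever the norm.*

Thus the finiteness hypothesis of [BKV, W] holds exactly when the norm is separated or the group is hyperbolic. In particular, Theorem A cannot be obtained by verifying that hypothesis.

Part (1) was known for $\mathbb Z$ [FM] and for the norms treated by Weis. He suggested the general statement and gave the example $\mathbb Z^2$ in part (2). For results related to (2) over $\mathbb Q$ and rings containing it, see [PV, MV]. Part (3) was known over $\mathbb Q$ and $\mathbb R$ [M], over $\mathbb Z$ [L], and for discrete norms when $n=2$ [BKV].

Weis [W, §5] asks whether two groups can have equivalent integral filling functions but inequivalent weighted ones, or vice versa. Both happen, already in degree 2. Put
$$N_c=\big(\mathbb Z[T^{\pm1}]/(T-1)^c\big)\rtimes\langle t\rangle,$$
where $t$ acts as multiplication by $T$. This group is nilpotent of class $c$. Let $N$ be the integral Heisenberg group, with centre $\langle z\rangle$. Writing $F(\cdot,\cdot)$ for a free group, put
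$$A=N*_{z=yt}\big(F(x,y)\times F(s,t)\big).$$

**Theorem D.** *Over $\mathbb Z$ with the absolute value, the filling functions are as follows, up to $\approx$.*

| group | $FV^2$ | $wFV^2$ |
|---|---|---|
| $N_3$ | $l^4$ | $l^{5/2}$ |
| $A$ | $l^4$ | $l^3$ |
| $N_4$ | $l^5$ | $l^3$ |

So the weighted part of Theorem A distinguishes groups that the unweighted part does not, and conversely.

Below, $C$ denotes a constant that may change from line to line.

## 2. Proofs of Theorems A and B

The proofs in [BKV, W] build chain maps cell by cell and use the filling functions to bound each step. We instead factor through the standard resolution, on which every map of sets induces a chain map. This is an algebraic form of the Rips complex method used for finiteness properties, as in [A].

For an $R$-linear map $T$ and a chain $x=\sum x_uu$ written in terms of cells,
$$\|Tx\|\le\sum_u|x_u|\,\|Tu\|,\qquad \|Tx\|_w\le\sum_u|x_u|\,\|Tu\|_w.\tag{2.1}$$
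Call $T$ *bounded* if $\|Tx\|\le C\|x\|$ and $\|Tx\|_w\le C\|x\|_w$ for all $x$. A change of sign costs at most the factor $|-1|$.

Let $E_*(G)$ be the normalized standard resolution. Thus $E_i(G)$ is the free $R$-module on $G^{i+1}$, modulo the tuples having two equal adjacent entries. Its cells are the remaining tuples, and the position of a tuple is its first entry.

The tuples of diameter at most $r$ span a subcomplex $E^r_*(G)$ of finitely generated free $RG$-modules. By a *finite stage* we mean one of the modules $E^r_i(G)$, or $L_i$ with $i\le n$.

Any map $\varphi\colon H\to G$ induces an $R$-linear chain map $\varphi_\#\colon E_*(H)\to E_*(G)$. For two maps $\theta,\theta'$, the prism operator
$$\Pi(\theta,\theta')(x_0,\dots,x_i)=\sum_{j=0}^i(-1)^j(\theta x_0,\dots,\theta x_j,\theta'x_j,\dots,\theta'x_i)$$
satisfies $\partial\Pi+\Pi\partial=\theta'_\#-\theta_\#$.

**Lemma 2.1.**

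(a) *An $RG$-linear map from a finite stage to $E_i(G)$, or to $L_i$ with $i\le n$, takes values in a finite stage. It is bounded and moves positions a bounded distance.*

(b) *For every $\varphi$ we have $\|\varphi_\#x\|\le\|x\|$. If $\varphi$ is Lipschitz, then $\varphi_\#$ is bounded and maps each $E^r_i(H)$ into some $E^s_i(G)$.*

(c) *If $\theta\colon H\to H$ is at bounded distance from the identity, then $\Pi(\theta,\mathrm{id})$ is bounded in each degree and maps each $E_i^r(H)$ into some $E^s_{i+1}(H)$.*

*Proof.* In (a), the images of cells are translates of finitely many chains. Apply (2.1) and the inequality $1+|gh|\le(1+|g|)(1+|h|)$.

In (b), a cell goes to a cell or to zero. If $\varphi$ is Lipschitz, it increases diameters by a bounded factor, and $1+|\varphi h|\le C(1+|h|)$.

In (c), a cell goes to a signed sum of at most $i+1$ cells whose entries are uniformly close to its own. ∎

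For each of $G$ and $H$, the comparison theorem for projective resolutions gives equivariant chain maps $\alpha\colon L_*\to E_*$ and $\beta\colon E_*\to L_*$. It also gives equivariant homotopies $\sigma,\tau$ with
$$\mathrm{id}-\beta\alpha=\partial\sigma+\sigma\partial,\qquad \mathrm{id}-\alpha\beta=\partial\tau+\tau\partial.$$
For arbitrary maps $\varphi\colon H\to G$ and $\psi\colon G\to H$, define
$$\Phi=\beta^G\varphi_\#\alpha^H,\qquad \Psi=\beta^H\psi_\#\alpha^G,$$
$$S=\sigma^H+\beta^H\,\Pi(\psi\varphi,\mathrm{id})\,\alpha^H+\beta^H\psi_\#\tau^G\varphi_\#\alpha^H.$$
We have
$$\mathrm{id}-\Psi\Phi=(\mathrm{id}-\beta^H\alpha^H)+\beta^H\big(\mathrm{id}-(\psi\varphi)_\#\big)\alpha^H+\beta^H\psi_\#(\mathrm{id}-\alpha^G\beta^G)\varphi_\#\alpha^H,$$
so $\mathrm{id}-\Psi\Phi=\partial S+S\partial$. Hence, for every cycle $\zeta\in L^H_{n-1}$,
$$\partial\xi=\Phi\zeta\quad\Longrightarrow\quad\partial(\Psi\xi+S\zeta)=\zeta.\tag{2.2}$$

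**Proof of Theorem A.** Take $\varphi,\psi$ from the definition of a quasi-retract. Applying Lemma 2.1 to each factor in turn shows that $\Phi$ and $S$ are bounded on $L^H_{n-1}$, and that $\Psi$ is bounded on $L^G_n$.

Let $\zeta\in L^H_{n-1}$ be a cycle with $\|\zeta\|\le l$. Then $\Phi\zeta$ is a cycle of norm at most $Cl$. By (2.2), each filling $\xi$ of $\Phi\zeta$ gives a filling of $\zeta$ of norm at most $C\|\xi\|+Cl$. Take the infimum over $\xi$ and then the supremum over $\zeta$. The same argument applies to $\|\cdot\|_w$. ∎

**Proof of Theorem B.** Let $\varphi$ be the coarse embedding. For $g\in G$, choose $\psi(g)\in H$ minimizing $d(g,\varphi\psi(g))$. Then $\varphi\psi\varphi=\varphi$, so $\psi\varphi$ is at bounded distance from the identity.

The map $\psi$ need not be Lipschitz, but it has the following property.

$(*)$ For all $r,t$ there is $s$ such that $\psi_\#$ sends every chain of $E^r_i(G)$ with positions within $t$ of $\varphi(H)$ into $E^s_i(H)$.

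Indeed, two entries $g,g'$ of a tuple in such a chain satisfy $d(\varphi\psi g,\varphi\psi g')\le 2t+3r$. This bounds $d(\psi g,\psi g')$.

As before, $\Phi$ is bounded on $L^H_{n-1}$. The chains in $\tau^G\varphi_\#\alpha^H(L^H_{n-1})$ lie in one finite stage and have positions uniformly close to $\varphi(H)$. So $(*)$ and Lemma 2.1 give $\|S\zeta\|\le C\|\zeta\|$ on $L^H_{n-1}$.

Since $\operatorname{cd}_RG\le n$, the module $Z$ of cycles in $L^G_{n-1}$ is projective [B, VIII.2.1]. Choose an equivariant section $j\colon Z\to L^G_n$ of $\partial$, and put $\pi=j\partial\colon L_n^G\to L_n^G$. Lemma 2.1(a) applies to $\pi$.

Let $\zeta=\partial\xi_0\in L^H_{n-1}$, and let $\xi$ be any filling of $\Phi\zeta$. Then $\pi\xi$ also fills $\Phi\zeta$, and $\|\pi\xi\|\le C\|\xi\|$. Moreover,
$$\pi\xi=j\Phi\zeta=\pi\Phi\xi_0.$$
So the positions of $\pi\xi$ lie within a distance of $\varphi(H)$ that is independent of $\zeta$ and $\xi$. Now $(*)$ gives $\|\Psi\pi\xi\|\le C\|\xi\|$.

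By (2.2), $\Psi\pi\xi+S\zeta$ fills $\zeta$, and its norm is at most $C\|\xi\|+C\|\zeta\|$. Conclude as in Theorem A. ∎

## 3. Finite and infinite filling functions

**Proof of Theorem C(1).** Suppose $|r|\ge\varepsilon>0$ for all $r\ne0$. Choose $K$ such that $\partial\colon L_{n-1}\to L_{n-2}$ moves positions by at most $K$.

The augmented resolution is an exact complex of free $R$-modules that is bounded below, so it is $R$-linearly contractible. Thus there is an $R$-linear map $\eta\colon L_{n-1}\to L_n$ with $\partial\eta\zeta=\zeta$ for all cycles $\zeta$. Let $\Lambda(l)<\infty$ be an upper bound for $\|\eta(ge)\|_w$ over the finitely many cells with $|g|\le2Kl/\varepsilon$.

A cycle $\zeta$ with $\|\zeta\|\le l$ has at most $l/\varepsilon$ positions. Partition them by the equivalence relation generated by $d(g,g')\le2K$, and write $\zeta=\sum\zeta_j$ accordingly. The chains $\partial\zeta_j$ have disjoint supports, so each $\zeta_j$ is a cycle. Its set of positions has diameter at most $2Kl/\varepsilon$.

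Let $g_j$ be a position of $\zeta_j$ of least word length, and put $\xi_j=g_j\eta(g_j^{-1}\zeta_j)$. This chain fills $\zeta_j$. By (2.1),
$$\|\xi_j\|\le\Lambda(l)\|\zeta_j\|,\qquad \|\xi_j\|_w\le(1+|g_j|)\Lambda(l)\|\zeta_j\|\le\Lambda(l)\|\zeta_j\|_w.$$
Sum over $j$. Since $\|\zeta\|\le\|\zeta\|_w$, both filling functions are at most $l\Lambda(l)$. ∎

**Lemma 3.1.** *Let $R$ be any normed ring, and let $G$ be a non-hyperbolic group of type $FP_2(R)$. Use a resolution that begins with the chain complex of a Cayley graph. There are a constant $C$ and arbitrarily large integers $D$ with the following property. For all $m\ge1$ and $r\in R$, some $1$-cycle has norm at most $Cm|r|D$, while all its fillings have norm at least $m|r|D^2/C$.*

*Proof.* Papasoglu [P] proved that a Cayley graph whose geodesic bigons are uniformly thin is hyperbolic. Here the endpoints of a bigon need not be vertices. So there are geodesics $\gamma,\gamma'$ with common endpoints for which $\Delta=\max_{x\in\gamma}d(x,\gamma')$ is arbitrarily large. Let the maximum be attained at $p_0$.

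Follow $\gamma$ from $p_0$ in each direction for distance $2\Delta$, or until it ends. Join the two resulting points to $\gamma'$ by shortest paths, and close up along $\gamma'$. This loop has length at most $12\Delta$. It meets the open $\Delta$-ball about $p_0$ only along $\gamma$.

Choose a vertex $p\in\gamma$ within $1/2$ of $p_0$, and an even integer $D$ with $\Delta-3<D\le\Delta-1$. After removing backtracking, we obtain a closed edge path $\lambda$ of length at most $CD$ with two parts:

* a geodesic of length $2D$ from a vertex $q$ to a vertex $q'$, with midpoint $p$;
* a return path that stays at distance at least $D$ from $p$.

Let $U_i$ and $V_j$ be the indicator functions of the closed balls $B(p,i)$ and $B(q,j)$. For integers $D/2\le i<D$ and $D\le j<3D/2$, define an $R$-linear map $\omega_{ij}\colon L_1\to R$ by sending a basis edge from $g$ to $g'$ to
$$U_i(g)\big(V_j(g)-V_j(g')\big).$$
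Then $\omega_{ij}(\lambda)=1$. Indeed, $U_i$ vanishes on the return path. Along the geodesic, $V_j$ changes exactly once, on an edge where $U_i=1$.

Choose $K$ such that, for each cell $ge$ of $L_2$, the edges of $\partial(ge)$ lie in $B(g,K)$. Since $\partial(ge)$ is a cycle, $\omega_{ij}(\partial(ge))=0$ if either $U_i$ or $V_j$ is constant on that ball. Hence this value is nonzero for at most $4K^2$ pairs $(i,j)$, and only if $d(g,p)\le D+K$. Its norm is uniformly bounded.

Since $G$ is infinite, we can take $m$ translates $\lambda_k$ of $\lambda$ as far apart as we wish. Let $\omega^k_{ij}$ be the corresponding translates of $\omega_{ij}$. We may assume that $\omega^k_{ij}$ vanishes on the other loops, and that each cell of $L_2$ contributes for at most one $k$.

The cycle $\zeta=r\sum_k\lambda_k$ has norm at most $Cm|r|D$. Every filling $\xi$ of it satisfies
$$m|r|D^2/4=\sum_{k,i,j}|\omega^k_{ij}(\partial\xi)|\le C\|\xi\|.\qquad∎$$

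**Proof of Theorem C(2).** By Theorem A applied to the identity map, the assertions do not depend on the resolution.

Given $l>0$ and $D$ as in Lemma 3.1, choose $r\ne0$ with $C|r|D\le l$. Then choose $m$ with $l/2\le Cm|r|D\le l$. The lemma gives $FV^2_{R,G}(l)\ge lD/(2C^2)$, and $D$ is arbitrarily large.

For $\mathbb Z^n$, use the cubical chain complex of $\mathbb R^n$. Let $Q$ be a sum of $m$ disjoint cubes of side $D$. The cycle $r\,\partial Q$ has norm at most $Cm|r|D^{n-1}$. Its only filling is $rQ$, of norm $m|r|D^n$. Choose $r,m$ with $l/2\le Cm|r|D^{n-1}\le l$, and let $D\to\infty$. ∎

## 4. Hyperbolic groups

Over $\mathbb R$ one can average paths, as in Mineyev's work on hyperbolic groups. Over a general ring we use a random cone and average only its norm. Rounding by a random order is a standard device from the theory of random metric partitions.

**Proof of Theorem C(3).** Hyperbolic groups are of type $F_\infty$, so Section 2 applies. For a cycle $\zeta\in L_{n-1}$ we have $\zeta=\beta\alpha\zeta+\partial\sigma\zeta$. By Lemma 2.1(a), it therefore suffices to prove the following. For each integer $r$ there are $s,C$ such that every cycle $\zeta\in E^r_{n-1}(G)$ has a filling in $E^s_n(G)$ of norm at most $C\|\zeta\|$.

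By hyperbolicity there is an integer $\delta\ge1$ such that any geodesics $\gamma,\gamma'$ from $1$ to points $x,y$ satisfy
$$d(\gamma(t),\gamma'(t))\le\delta\quad\text{for }0\le t\le\tfrac12\big(|x|+|y|-d(x,y)\big).\tag{4.1}$$
Fix a geodesic $\gamma_x$ from $1$ to each $x\in G$. Put $D=\max(r,3\delta)$ and $\Sigma_k=\{x:|x|=kD\}$. Give the finite sets $\Sigma_k$ independent, uniformly random linear orders.

Define $\theta_k(x)$ by downward recursion on $k\geq 0$:

* If $|x|\le kD$, put $\theta_k(x)=x$.
* Otherwise, let $\theta_k(x)$ be the first point of $\Sigma_k$ within distance $\delta$ of $\gamma_{\theta_{k+1}(x)}(kD)$.

Then $\theta_0$ is constant, and $d(\theta_kx,\theta_{k+1}x)\le D+\delta$. We also have
$$d(\theta_kx,\gamma_x(kD))\le2\delta\quad\text{whenever }|x|\ge kD.\tag{4.2}$$
This is immediate if $|x|\le(k+1)D$. Otherwise, by downward induction, $\theta_{k+1}x$ and $\gamma_x((k+1)D)$ are points of $\Sigma_{k+1}$ at distance at most $2\delta$. Applying (4.1) at $t=kD$ gives (4.2).

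Put $\mathcal K=\sum_{k\ge0}\Pi(\theta_k,\theta_{k+1})$. This sum is finite on each tuple, since $\Pi(\theta,\theta')u=0$ when $\theta$ and $\theta'$ agree on $u$. We have $\partial\mathcal K+\mathcal K\partial=\mathrm{id}-\theta_{0\#}$, and $\theta_{0\#}=0$ in positive degrees. So $\mathcal K\zeta$ fills $\zeta$.

Consider a tuple $u=(x_0,\dots,x_{n-1})$ of diameter at most $r$, and put $m=\lfloor\min_i|x_i|/D\rfloor$.

* For $k\ge m+2$, the map $\theta_k$ fixes $u$.
* For $k=m$ or $m+1$, the tuple $\theta_ku$ has diameter at most $r+4(D+\delta)$.
* For $k\le m-1$, it has diameter at most $5\delta$, by (4.1) and (4.2).

Hence $\mathcal Ku\in E^s_n(G)$ for some $s$ depending only on $r$ and $\delta$.

Now let $k\le m-2$. The points $y_i=\gamma_{\theta_{k+1}(x_i)}(kD)$ are pairwise within $\delta$, by (4.1) and $5\delta\le2D$. They depend only on the orders on the sets $\Sigma_j$ with $j>k$.

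Conditionally on those orders, $y_0$ is the first point of $\Sigma_k\cap B(y_0,2\delta)$ with probability at least $p=1/\#B(1,2\delta)$. In that event $\theta_k$ is constant on $u$, and so are $\theta_{k-1},\dots,\theta_0$. Consequently, for $1\le j\le m-1$, the probability that $\theta_{m-1-j}$ is not constant on $u$ is at most $(1-p)^j$.

If $\theta_k$ and $\theta_{k+1}$ are both constant on $u$, then $\Pi(\theta_k,\theta_{k+1})u=0$. This is because each of its tuples has $n+1\ge3$ entries, and hence two equal adjacent ones. So the expected number of nonzero prisms in $\mathcal Ku$ is at most $4+1/p$.

Each prism has bounded norm. By (2.1), the expectation of $\|\mathcal K\zeta\|$ is at most $C\|\zeta\|$. Some choice of orders therefore gives the required filling. ∎

The following corollary extends the subgroup theorem of [BKV] to coarse embeddings.

**Corollary 4.1.** *Let $R$ be any ring with $1\neq0$, and let $G$ be hyperbolic with $\operatorname{cd}_RG\le2$. Every group $H$ of type $FP_2(R)$ that coarsely embeds in $G$ is hyperbolic.*

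*Proof.* Give $R$ the discrete norm. Theorems B and C(3) give $FV^2_{R,H}\preccurlyeq l$. Now apply Lemma 3.1 with $m=1$ and $r=1$. ∎

## 5. Proof of Theorem D

In this section $R=\mathbb Z$, the degree is $2$, and $n$ denotes a length. We use Cayley complexes of finite presentations in which no generator is trivial. The position of an edge or $2$-cell is the vertex from which its label is read. For a word $w$, let $[w]$ be the $1$-chain of the path labelled $w$ that starts at $1$.

Suppose $w$ can be converted to $w'$ by free reductions, free expansions and $K$ applications of relators, through words of length at most $\rho$. We call $K$ the *cost*. Then $[w]-[w']$ has a filling of norm at most $K$ with positions in $B(1,\rho+C)$.

Say that a presentation has *property $Q(\kappa,\lambda)$* if there is $C$ such that, for every word $w$ of length $n\ge1$ representing $1$, the cycle $[w]$ has a filling of norm at most $Cn^\kappa$ with positions in $B(1,Cn^\lambda)$.

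### 5.1. A general upper bound

The next lemma is a weighted version of the usual method of filling a loop scale by scale; compare [Y2].

**Lemma 5.1.** *If $Q(\kappa,\lambda)$ holds with $\kappa\ge2$ and $\lambda\ge1$, then $FV^2\preccurlyeq l^\kappa$ and $wFV^2\preccurlyeq l^{(\kappa+\lambda)/2}$.*

*Proof.* An integral $1$-cycle is a sum of closed edge paths with no cancellation, and both norms are additive over this sum. Both proposed bounds are superadditive. So it suffices to treat one such path $g_0,g_1,\dots,g_n=g_0$. The unweighted bound is then immediate.

Let $l$ be the weighted norm of the path, and put $\nu=\kappa+\lambda-2>0$. For an integer interval $I\subseteq[0,n]$ of length $|I|\ge1$, let $l_I$ be the total weight of its edges. Put
$$r_I=1+\max_{k\in I}|g_k|,\qquad p_I=\min(|I|,r_I).$$
List the edges of $I$ by their distance along the path from a vertex attaining the maximum. The $m$-th edge has weight at least $(r_I-m+1)/2$. Summing over $m\le p_I$ gives
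$$p_Ir_I\le4l_I.\tag{5.1}$$
In particular, $\rho=p_{[0,n]}$ satisfies $\rho^2\le4l$.

Let $c_I$ be a geodesic joining the endpoints of the subpath $I$. When $|I|=1$, take the edge itself. The length of $c_I$ is at most $2p_I$.

Partition $[0,n]$ into *initial intervals* with lengths in $[\rho,2\rho]$. Bisect these repeatedly, as evenly as possible, until all intervals have length $1$. An interval bisected in generation $j\ge0$ has length at most $4\rho/2^j$.

If $I$ is bisected into $I'$ and $I''$, the loop $c_{I'}+c_{I''}-c_I$ has length at most $6p_I$. By $Q(\kappa,\lambda)$ and (5.1), it has a filling of weighted norm at most
$$Cp_I^\kappa(r_I+p_I^\lambda)\le Cr_Ip_I^{\nu+1}\le Cl_Ip_I^\nu.$$
The intervals of one generation have disjoint interiors. So all these fillings together have weighted norm at most
$$Cl\sum_{j\ge0}(\rho/2^j)^\nu\le Cl\rho^\nu.$$

It remains to fill $\sum c_I$, summed over the initial intervals. If $\rho=n$, this cycle is zero. Otherwise $\rho=r_{[0,n]}$, so $p_I=r_I\le\rho$ for each initial interval. Join the division points to $1$ by geodesics. The triangle over $c_I$ has length at most $4r_I$, so it has a filling of weighted norm at most $Cr_I^{\nu+2}\le Cl_I\rho^\nu$.

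The total is at most $Cl\rho^\nu\le Cl^{(\kappa+\lambda)/2}$. ∎

### 5.2. The groups $N_c$

**Proposition 5.2.** *For $c\ge1$, we have $FV^2_{\mathbb Z,N_c}\approx l^{c+1}$ and $wFV^2_{\mathbb Z,N_c}\approx l^{(c+2)/2}$.*

*Proof.* Gersten, Holt and Riley [GHR, Theorem B] proved the following for any finite presentation of a nilpotent group of class $c$. A word of length $n$ representing $1$ can be converted to the empty word at cost $O(n^{c+1})$, through words of length $O(n)$. So $Q(c+1,1)$ holds, and Lemma 5.1 gives the upper bounds.

For the lower bounds we refine the central extension argument of [BMS]. Use a finite presentation on $t$ and the element $a=1$ of $\mathbb Z[T^{\pm1}]/(T-1)^c$. Let $h\colon N_c\to\mathbb Z$ be the exponent sum of $t$.

Define a linear map $\Lambda$ from $1$-chains to $\mathbb Z[T^{\pm1}]$. It sends $t$-edges to $0$ and the $a$-edge at $g$ to $T^{h(g)}$. A word $w$ represents the element $(\Lambda[w]\bmod(T-1)^c,\ t^{h(w)})$. Hence every cycle $\zeta$ satisfies $\Lambda\zeta=(T-1)^cq_\zeta$ for a Laurent polynomial $q_\zeta$.

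For the boundary of a $2$-cell at $g$, this polynomial is $T^{h(g)}$ times one of finitely many Laurent polynomials. Since $|h(g)|\le|g|$, every filling $\xi$ of $\zeta$ satisfies
$$|q_\zeta(1)|\le C\|\xi\|,\qquad |q'_\zeta(1)|\le C\|\xi\|_w.$$

Put $w_0=a^n$ and $w_{j+1}=t^nw_jt^{-n}w_j^{-1}$. Then $\Lambda[w_j]=n(T^n-1)^j$. So $[w_c]$ and $[w_{c+1}]$ are cycles, of norm $O(n)$ and weighted norm $O(n^2)$. They satisfy
$$q_{[w_c]}(1)=n^{c+1},\qquad q'_{[w_{c+1}]}(1)=n^{c+2}.$$
Both lower bounds follow. ∎

### 5.3. The group $A$

With the convention $[g,h]=ghg^{-1}h^{-1}$, present the two factors as
$$N=\langle a,b,z\mid[a,b]z^{-1},\ [a,z],\ [b,z]\rangle,$$
$$P=\langle x,y,s,t,z\mid[x,s],\ [x,t],\ [y,s],\ ytz^{-1},\ tyz^{-1}\rangle.$$
Their union presents $A$. Let $X_N,X_P\subset X$ be the Cayley complexes of $N$, $P$ and $A$. The complex $X_P$ is a product of two trees with some squares cut along a diagonal. So it is a contractible $2$-complex.

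Fix $V\in\{N,P\}$. Removing the vertex $V$ from the Bass–Serre tree leaves one branch for each coset of $\langle z\rangle$ in $V$. Correspondingly,
$$X=X_V\cup\bigcup_\ell Y_\ell,\qquad Y_\ell\cap X_V=\ell,\tag{5.2}$$
where $\ell$ ranges over the lines of $z$-edges in $X_V$, and the $Y_\ell$ are pairwise disjoint subcomplexes.

The lower bound uses distortion to force fillings far from their boundaries, in the spirit of [BR].

**Proposition 5.3.** *$FV^2_{\mathbb Z,A}\succcurlyeq l^4$ and $wFV^2_{\mathbb Z,A}\succcurlyeq l^3$.*

*Proof.* Put $M=n^2$. The word $u=[a^n,b^n]$ represents $z^M$. Consider the words
$$w=[uxu^{-1},s],\qquad w'=[z^Mxz^{-M},s].$$
Both represent $1$, because $z^Mxz^{-M}=y^Mxy^{-M}$ commutes with $s$. The cycle $[w]$ has norm $O(n)$ and weighted norm $O(n^2)$.

The path $w'$ lies in the rectangle in $X_P$ formed by the tree segments $[1,y^Mxy^{-M}]$ and $[st^M,t^M]$. Use coordinates in which $y^it^j=(i,j)$ for $0\le i,j\le M$. Then $w'$ traces the convex octagon with vertices
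$$(0,0),\ (M,M),\ (M+1,M),\ (2M+1,0),$$
$$(2M+1,-1),\ (M+1,-M-1),\ (M,-M-1),\ (0,-1).$$
Let $\Omega$ be the filling given by the enclosed region. For each $0\le j<i<M$, it contains two triangles with position $y^it^j$.

We claim that every filling $\xi$ of $[w]$ agrees with $\Omega$ on $X_P$. The cycle $[w]-[w']$ bounds a chain made of $2$-cells in translates of $X_N$. Changing $\xi$ on such cells only, we obtain a filling $\xi'$ of $[w']$.

Decompose the $2$-cycle $\xi'-\Omega$ as $e+\sum e_\ell$, according to (5.2) with $V=P$. Each $\partial e_\ell$ is a finite $1$-cycle supported on the line $\ell$, so it is zero. Hence $e$ is a $2$-cycle in $X_P$, and $e=0$. This proves the claim.

There is a homomorphism $A\to\mathbb Z$ sending $y$ to $1$, $t$ to $-1$, and the other generators to $0$. So $|y^it^j|\ge i-j$ in $A$. Therefore
$$\|\xi\|\ge M(M-1),\qquad \|\xi\|_w\ge2\sum_{0\le j<i<M}(i-j)=\frac{M^3-M}{3}.$$
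Since $M=n^2$, the proposition follows. ∎

For the upper bound we need two local estimates.

**Lemma 5.4.**

(a) *Suppose a word $v$ in the generators of $N$ represents $z^m$, has length at most $n^2$, and contains at most $n$ letters $a^{\pm1},b^{\pm1}$. Then $v$ can be converted to $z^m$ at cost $O(n^3)$, through words of length $O(n^2)$.*

(b) *Suppose $v'z^kv''$ represents $z^m$ in $P$, where $v'$ and $v''$ have total length at most $S$, with $S\ge1$. Then it can be converted to $z^m$ at cost $O(S|k|+S^2)$, through words of length $O(S+|k|)$.*

*Proof.* (a) Move all $z$-letters to the right, at cost at most $n^3$. Then sort the $a$- and $b$-letters using at most $n^2$ transpositions. Each transposition creates one letter $z^{\pm1}$, which we move to the right at cost at most $n$. The result freely reduces to $z^m$.

(b) The retraction $P\to\langle z\rangle$ given by $y\mapsto z$ and $x,s,t\mapsto1$ shows that $|m-k|\le S$.

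Let $g=(g_1,g_2)\in F(x,y)\times F(s,t)$ be the element represented by $v'$. Write $z^{-i}gz^i$ in normal form $u_i$, meaning a reduced word in $x,y$ followed by a reduced word in $s,t$. The length of $u_i$ is
$$d(y^i,g_1y^i)+d(t^i,g_2t^i),$$
with distances measured in the two trees. This is convex in $i$, because the distance between two geodesics in a tree is convex.

The length is at most $2S$ at $i=0$. It is at most $4S$ at $i=k$, since $z^{-k}gz^k=z^{m-k}(v'')^{-1}$. Hence it is at most $4S$ for all $i$ between $0$ and $k$.

We can convert $u_iz^{\pm1}$ to $z^{\pm1}u_{i\pm1}$ at cost $O(S)$. Indeed, putting $z^{\mp1}u_iz^{\pm1}$ in normal form only requires expanding its two $z$-letters and moving one $y$-letter and one $t$-letter.

Now convert $v'$ to $u_0$ at cost $O(S^2)$. Convert $u_0z^k$ to $z^ku_k$ at cost $O(S|k|)$. Finally, convert $u_kv''$ to $z^{m-k}$ at cost $O(S^2)$. All intermediate words have length $O(S+|k|)$. ∎

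The retraction used in (b) extends to a retraction $A\to N$ that does not increase word length. Applying it and sorting as in (a) shows that
$$\text{a word of length }n\text{ representing }z^m\text{ in }A\text{ has }|m|\le n^2.\tag{5.3}$$

**Proposition 5.5.** *The presentation of $A$ has property $Q(4,2)$.*

*Proof.* We prove the following by induction on $n$, for a fixed and sufficiently large $C_1\ge1$.

> If a word $w$ of length $n$ represents $z^m$, then $[w]-[z^m]$ has a filling of norm at most $C_1n^4$ with positions in $B(1,C_1n^2)$.

For $n=1$ the cycle is zero. For $n\ge2$, choose $V\in\{N,P\}$ containing the first letter of $w$. Cut $w$ whenever its path is at a vertex of $X_V$. This gives $w=w_1\cdots w_q$ with $q\ge2$ and lengths $1\le n_i<n$.

By (5.2), each $w_i$ is either a single letter of $V$ or a word representing some $z^{m_i}$. Put $v_i=w_i$ in the first case and $v_i=z^{m_i}$ in the second. By (5.3), $v_i$ has length at most $n_i^2$. Thus $v=v_1\cdots v_q$ is a word in the generators of $V$, of length at most $n^2$, that represents $z^m$.

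Let $n_j$ be the largest of the $n_i$, and put $\Delta=n-n_j\ge1$. By induction, $[w]-[v]$ has a filling of norm at most
$$C_1\sum_i n_i^4\le C_1n_jn^3=C_1(n^4-\Delta n^3).$$
Its positions have word length at most $\max_i(n-n_i+C_1n_i^2)\le C_1n^2$.

It now suffices to fill $[v]-[z^m]$ with norm at most $C_0\Delta n^3$ and positions in $B(1,C_0n^2)$, where $C_0$ is independent of $C_1$. We can then take $C_1\ge C_0$.

If $V=N$, this follows from Lemma 5.4(a).

If $V=P$, the pieces other than $v_j$ have total length at most $\sum_{i\ne j}n_i^2\le\Delta^2$. So $v=v'z^kv''$, where $|k|\le n^2$ and $v',v''$ have total length at most $2\Delta^2$. (Take $k=0$ if $w_j$ is a single letter.) Lemma 5.4(b) gives cost $O(\Delta^2n^2)$, which is $O(\Delta n^3)$, through words of length $O(n^2)$. This completes the induction. ∎

Lemma 5.1 and Propositions 5.3 and 5.5 give $FV^2_{\mathbb Z,A}\approx l^4$ and $wFV^2_{\mathbb Z,A}\approx l^3$. Together with Proposition 5.2 for $c=3,4$, this proves Theorem D. ∎
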